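\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\ACP}{A_{\rm CP}}
\newcommand{\Rea}{{\rm Re}\,}
\newcommand{\Ima}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Open-Charm Thresholds and CP Violation\\[1mm]
in Three-body \boldmath$B$\unboldmath\ Decays\\[2mm]
A Bounded Parametrization}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Charmless three-body $B$ decays show large local CP asymmetries at high invariant mass, and the rescattering of $D\bar D$ pairs has been proposed as their origin. So far this effect has been described by models with a free normalization. We give a parametrization that covers every amplitude compatible with local analyticity and unitarity. It allows any number of channels and partial waves and does not treat the third meson as a spectator. Its threshold coefficients are bounded in terms of the $B\to\pi+{\rm charm}$ rate and of strong-interaction probabilities. This yields an upper limit, with an optimal constant, on the change of the CP asymmetry caused by the thresholds. We also show that the Dalitz distributions fix the moduli and the relative phase of the up- and charm-quark amplitudes uniquely if the threshold singularity belongs to the latter, whereas resonance poles alone do not. At threshold the solution is explicit, and the cusp obeys a parameter-free sum rule.
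\end{abstract}

\section{Introduction}

In the Standard Model, a direct CP asymmetry needs two amplitudes that differ both in their CKM phase and in their strong phase. The CKM phases are well measured, so the interpretation of nonleptonic $B$ decays is limited by the strong phases. Three-body modes are particularly informative, because these phases vary over the Dalitz plot. LHCb has found large local asymmetries in such modes, also where a meson pair has a mass close to $2m_D$ \cite{LHCb3pi,LHCb22}.

QCD factorization at leading order does not reproduce these patterns \cite{Krankl,Klein}. For $\pi\pi$ masses below 1\,GeV, a dispersive description is now available \cite{Heuser}. It represents charm loops by fitted constants, which cannot be done near the $D\bar D$ threshold. For that region, Bediaga, Frederico and Magalh\~aes combined a mesonic loop with a modelled two-channel $S$ matrix \cite{BFM}. Mannel, Olschewsky and Vos split the amplitude into up- and charm-quark parts $\A_u$ and $\A_c$, and added to $\A_c$ a propagator dressed with an open-charm self energy \cite{MOV}. Both groups obtain large asymmetries, but both assume a line shape and adjust its strength freely. The recent LHCb analysis of $B^+\to K^+\pi^+\pi^-$ aligns the bins of a quasi-model-independent $S$ wave with the charm thresholds and leaves the amplitude in each bin free \cite{LHCb26}. These works leave open how large the threshold effect can be, and whether $\A_u$ and $\A_c$ can be obtained from data without a model.

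In this paper, we address both questions. We replace the ansatz of Ref.~\cite{MOV} by a complete expansion with bounded coefficients, Eqs.~\eqref{param} and \eqref{abound}. We then derive a sharp limit on the CP asymmetry that the thresholds can generate, Eq.~\eqref{CPbound}. Finally, we solve for $\A_u/\A_c$ in terms of the Dalitz distributions, Eq.~\eqref{rsol}. To our knowledge, these results are new.

The tools have a long history. The discontinuity formula we start from is of the type found in $S$-matrix theory \cite{ELOP,Stapp}. Bounding inelastic contributions by cross sections follows work on the pion form factor \cite{Luk}, and bounded conformal expansions are standard for local and nonlocal form factors \cite{BGL,GvDV}. Cusps have been used to measure phases and scattering lengths \cite{Wigner,Baz,Cabibbo}, and the $\chi_{c0}$ has been proposed as a phase reference in $B\to3\pi$ \cite{EGM,BBGM}. Limits on CP violation from two-channel rescattering were recently obtained for two-body $D$ decays \cite{Pich}.

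\section{Constraining the three-body amplitudes}

We treat $B^+\to\pi^+(p_1)\pi^-(p_2)\pi^+(p_3)$ and its conjugate, with $s=(p_1+p_2)^2$ and $t=(p_2+p_3)^2$. Modes with kaons need only the obvious substitutions. In the convention of Ref.~\cite{MOV},
\begin{equation}
\A_\pm(s,t)=\A_u(s,t)\,e^{\mp i\gamma}+\A_c(s,t)\ ,
\end{equation}
where the CKM angle $\gamma$ is taken as known. We normalize the amplitudes on the half $t<s$ of the Dalitz plot such that
\begin{equation}
I_\pm\equiv|\A_\pm|^2=\frac{d^2\Br_\pm}{ds\,dt}\ ,\qquad
\ACP=\frac{I_--I_+}{I_-+I_+}\ .
\end{equation}

We work in a rectangle $\R=[s_a,s_b]\times[t_a,t_b]$ inside this half, with $s_a<\sth<s_b$ and $\sth=4m_{D^0}^2\simeq13.9\,{\rm GeV}^2$. An example is $12\le s/{\rm GeV}^2\le16$ and $0.1\le t/{\rm GeV}^2\le11$. Let $\Omega$ be the disc in the complex $s$ plane with diameter $[s_a,s_b]$, and let $C$ be the set of open-charm channels. We make two assumptions.
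\begin{enumerate}
\item[(i)] At fixed $t$, the amplitudes continued from the physical interval $s<\sth$ are meromorphic in $\Omega$ cut along $[\sth,s_b]$. They have finitely many poles, all simple and off the real axis. They extend continuously to the circle and to both lips of the cut, the upper lip being physical. Near $\sth$ they are holomorphic in $\kappa=\sqrt{\sth-s}$.
\item[(ii)] The cut is generated by the intermediate states in $C$ according to the usual cutting rules.
\end{enumerate}
These are local versions of the standard postulates of dispersion theory \cite{ELOP}, and we do not derive them from QCD.

The lower half of $\Omega$ lies on the sheet reached through the light-hadron cuts. All channels that open below $s_a$ are therefore included exactly. Resonances in $t$ cause no singularity, since $t$ is held fixed. We neglect photon exchange and the thresholds in $\Omega$ of channels outside $C$, which have high multiplicity or are Zweig suppressed. Hidden-charm channels that open above $\sth$ can be kept by adding them to $C$.

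Assumption (i) also excludes triangle singularities from $\Omega$. For $D\bar D$ rescattering, these approach the physical region only if the $B$ decays through a charmed meson with mass between about 3.2 and 3.4\,GeV \cite{Guo}, where no narrow state is known. The anomalous branch points \cite{Mutke} from the exchange of a meson of mass $m$, with a third meson of mass $m_h$, are centred at
\begin{equation}
s=2m_D^2+\frac{(m^2+m_D^2-m_h^2)(m_B^2-m^2-m_D^2)}{2m^2}\ .
\end{equation}
This is about $26\,{\rm GeV}^2$ for $D^*$ exchange in $B\to3\pi$, and $24\,{\rm GeV}^2$ for $D_s^*$ exchange in $B\to K\pi\pi$. Both lie well outside our example.

We now compute the discontinuity $D_\pm=\A_\pm^\uparrow-\A_\pm^\downarrow$, where the arrows label the lips. At fixed $s$, the variable $t$ covers an interval of length $\Delta(s)$ and is linear in the helicity cosine $\cos\theta$. On this interval the functions
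\begin{equation}
Y_J=\sqrt{(2J+1)/\Delta}\;P_J(\cos\theta)
\end{equation}
are orthonormal. Let $F_J$ be the vector of amplitudes for $B\to\pi+C$ in which the charm system has spin $J$ and parity $(-1)^J$, as required for rescattering into $\pi^+\pi^-$. We normalize all states to unit phase space, so that
\begin{equation}\label{Wdef}
\sum_J\|F^\uparrow_{J,\pm}\|^2\le W_\pm(s)\equiv\frac{d\Br(B^\pm\to\pi^\pm C)}{ds}\ .
\end{equation}

By (ii), each $s$-channel loop of an open channel in $C$ is a principal value plus an on-shell factor, which is $+i$ on the upper lip and $-i$ on the lower lip. We collect everything else into complex kernels $\hat\A$, $\hat F_J$, $K^J_{CC}$ and $K^J_{\pi C}$, as in the reduced $K$ matrix of Ref.~\cite{DT}. These contain all light intermediate states and all rescattering with the third pion, and they are the same on both lips. Summing over the number of on-shell factors gives, for either charge,
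\begin{equation}
F_J^{\uparrow,\downarrow}=(1\mp iK^J_{CC})^{-1}\hat F_J\ ,\qquad
\A^{\uparrow,\downarrow}=\hat\A\pm i\sum_JY_J\,K^J_{\pi C}F_J^{\uparrow,\downarrow}\ .
\end{equation}
The same sum gives the following blocks of the physical $S$ matrix,
\begin{equation}
S^J_{CC}=(1-iK^J_{CC})^{-1}(1+iK^J_{CC})\ ,\qquad
S^J_{\pi C}=2iK^J_{\pi C}(1-iK^J_{CC})^{-1}\ .
\end{equation}
It follows that $F_J^\uparrow=S^J_{CC}F_J^\downarrow$ and $F_J^\uparrow+F_J^\downarrow=2(1-iK^J_{CC})^{-1}F_J^\downarrow$. The kernels therefore drop out of the discontinuity,
\begin{equation}\label{disc}
D_\pm(s,t)=\sum_JY_J\;S^J_{\pi C}\,(S^J_{CC})^{-1}\,F^\uparrow_{J,\pm}\ .
\end{equation}

Two strong-interaction quantities control this expression. The first is the cross section for $\pi^+\pi^-\to C$. By time-reversal invariance it is
\begin{equation}
\sigma(s)=\frac{\pi}{q^2}\sum_J(2J+1)\,\|S^J_{\pi C}\|^2\ ,\qquad q^2=\frac s4-m_\pi^2\ .
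\end{equation}
The second is the infimum $\eta(s)$ of the singular values of the $S^J_{CC}$, which we take to be positive. By unitarity, $1-\eta^2$ is the largest probability for such a charm state to scatter out of $C$. The Cauchy--Schwarz inequality gives
\begin{equation}
|D_\pm|^2\le\frac1{\eta^2}\Big(\sum_JY_J^2\,\|S^J_{\pi C}\|^2\Big)\Big(\sum_J\|F^\uparrow_{J,\pm}\|^2\Big)\ .
\end{equation}
With $|P_J|\le1$ and Eq.~\eqref{Wdef} we arrive at
\begin{equation}\label{Dbound}
|D_\pm(s,t)|^2\le\frac{\E(s)\,W_\pm(s)}{\Delta(s)}\ ,\qquad
\E\equiv\frac{q^2\sigma}{\pi\eta^2}\ .
\end{equation}
The function $\E$ does not depend on the weak decay. Equality holds if only one channel contributes, in an $S$ wave.

\section{Bounded parametrization of threshold effects}

Cauchy's formula for the cut disc reads
\begin{equation}\label{cauchy}
\A_\pm(s,t)=\sum_j\frac{c_j^\pm}{s-s_j}
+\frac1{2\pi i}\oint_{\partial\Omega}\frac{\A_\pm(s',t)}{s'-s}\,ds'
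+\A^{\rm thr}_\pm(s,t)\ ,
\end{equation}
where
\begin{equation}\label{thr}
\A^{\rm thr}_\pm(s,t)=\frac1{2\pi i}\int_{\sth}^{s_b}\frac{D_\pm(s',t)}{s'-s-i0}\,ds'\ .
\end{equation}
The poles are ordinary isobar terms. The circle integral is holomorphic in $\Omega$ and accounts for all singularities outside it. Equation~\eqref{thr} is our definition of the threshold contribution, and it needs no subtraction.

Extend $D_\pm$ by zero to the real axis. The integral in Eq.~\eqref{thr} maps $e^{i\omega s}$ to itself for $\omega>0$ and to zero for $\omega<0$. It is thus the projection on positive frequencies, and Plancherel's theorem gives
\begin{equation}\label{proj}
\int_{-\infty}^\infty|\A_\pm^{\rm thr}|^2\,ds\le\int_{\sth}^{s_b}|D_\pm|^2\,ds\ .
\end{equation}

To expand the two integrals in Eq.~\eqref{cauchy}, we introduce
\begin{equation}
x=\frac{2s-s_a-s_b}{s_b-s_a}\ ,\qquad
z=\frac{\sqrt{s_b-s}-\sqrt{\sth-s}}{\sqrt{s_b-s}+\sqrt{\sth-s}}\ .
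\end{equation}
The circle integral is a power series $\sum_n b_nx^n$, whose coefficients are the Fourier coefficients of $\A_\pm$ on $|x|=1$ with $n\ge0$. By Bessel's inequality, $\sum_n|b_n|^2\le M^2$, where $M^2$ is the mean of $|\A_\pm|^2$ on the circle.

On the two lips of the cut we have $z=e^{\pm i\phi}$, with $s=\sth+(s_b-\sth)\sin^2(\phi/2)$ and $0\le\phi\le\pi$. For $n\ge1$, the function $z^n$ is bounded and holomorphic off the cut, vanishes at infinity, and has discontinuity $2i\sin n\phi$. It is therefore the Cauchy integral of this discontinuity. We now expand $D_\pm=2i\sum_na_n^\pm\sin n\phi$. This series converges in the mean with respect to $\phi$, and hence with respect to $s$. By Eq.~\eqref{proj} it can be inserted into Eq.~\eqref{thr} term by term.

\emph{Every amplitude that satisfies} (i) \emph{and} (ii) \emph{thus has the form}
\begin{equation}\label{param}
\A_\pm(s,t)=\sum_j\frac{c_j^\pm(t)}{s-s_j}+\sum_{n\ge0}b_n^\pm(t)\,x^n+\sum_{n\ge1}a_n^\pm(t)\,z^n\ ,
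\end{equation}
\emph{and at every $t$ its threshold coefficients obey}
\begin{equation}\label{abound}
\sum_{n\ge1}|a_n^\pm(t)|^2\le\chi_\pm\equiv\frac1{2\pi}\int_{\sth}^{s_b}
\frac{\E(s)\,W_\pm(s)\;ds}{\Delta(s)\sqrt{(s-\sth)(s_b-s)}}\ .
\end{equation}
The bound follows from Parseval's identity, $2\pi\sum_n|a_n|^2=\int_0^\pi|D|^2d\phi$, and Eq.~\eqref{Dbound}. The coefficients are linear in the amplitude, so each splits into a $u$ and a $c$ part. If only waves with $J\le J_{\max}$ rescatter, the $a_n$ are polynomials in $t$ of degree at most $J_{\max}$.

The error $\delta_N$ made by stopping the $z$ series at order $N$ is controlled by $\chi_N=\chi_\pm-\sum_{n\le N}|a_n^\pm|^2$:
\begin{equation}
|\delta_N|^2\le\chi_N\,\frac{z^{2N+2}}{1-z^2}\quad(s<\sth)\ ,\qquad
\int_{-\infty}^\infty|\delta_N|^2\,ds\le\pi(s_b-\sth)\,\chi_N\ .
\end{equation}
The first inequality is Cauchy--Schwarz. The second follows from Eq.~\eqref{proj} and $ds\le\frac12(s_b-\sth)\,d\phi$. Likewise, the remainder of the $x$ series is at most $M|x|^{N+1}/\sqrt{1-x^2}$. Away from the ends of the window, this series therefore describes a smooth background.

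We turn to the size of the effect. Combining Eqs.~\eqref{Dbound} and \eqref{proj} bounds the branching fraction carried by the threshold term,
\begin{equation}\label{Brbound}
\int_\R|\A_\pm^{\rm thr}|^2\,ds\,dt\le\int_{\sth}^{s_b}f\,\E\,W_\pm\,ds\ ,\qquad
f(s)=\frac{t_b-t_a}{\Delta(s)}\le1\ .
\end{equation}
Let $\ACP^{(0)}$ be the asymmetry computed from $\A_\pm^{(0)}=\A_\pm-\A_\pm^{\rm thr}$. Consider the two points in the plane
\begin{equation}
(|\A_+|,|\A_-|)=\rho\,(\sin\vartheta,\cos\vartheta)\ ,\qquad
(|\A^{(0)}_+|,|\A^{(0)}_-|)=\rho_0\,(\sin\vartheta_0,\cos\vartheta_0)\ .
\end{equation}
Then $\ACP=\cos2\vartheta$ and $\ACP^{(0)}=\cos2\vartheta_0$, so their difference is at most $2|\sin(\vartheta-\vartheta_0)|$ in modulus. Now $\rho\,|\sin(\vartheta-\vartheta_0)|$ is the distance of the first point from the line through the origin and the second point. It cannot exceed the distance between the two points. With $\big||\A_\pm|-|\A_\pm^{(0)}|\big|\le|\A_\pm^{\rm thr}|$ we find
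\begin{equation}\label{local}
(I_++I_-)\,\big(\ACP-\ACP^{(0)}\big)^2\le4\big(|\A_+^{\rm thr}|^2+|\A_-^{\rm thr}|^2\big)\ .
\end{equation}
We integrate this and use Eq.~\eqref{Brbound}. \emph{For any region $\R'\subseteq\R$, the shift of the CP asymmetry caused by the thresholds satisfies}
\begin{equation}\label{CPbound}
\Big\langle\big(\ACP-\ACP^{(0)}\big)^2\Big\rangle_{\R'}
\le\frac{4}{\Br(\R')}\int_{\sth}^{s_b}f(s)\,\frac{q^2\sigma(s)}{\pi\eta^2(s)}\,\overline W(s)\,ds\ .
\end{equation}
Here the average runs over the events in $\R'$, $\Br(\R')$ is their CP-averaged branching fraction, and $\overline W=(W_++W_-)/2$. No strong phase, line shape or CKM parameter enters.

The constants in Eqs.~\eqref{Brbound} and \eqref{CPbound} cannot be lowered under our assumptions. To see this, take one $S$-wave channel with $D_+=D_-$, so that Eq.~\eqref{Dbound} is saturated. Multiply the decay kernels $\hat\A$ and $\hat F$ by $e^{i\lambda s}$. This preserves (i), (ii), $\E$ and $W$, and shifts the frequency spectrum of $D$ by $\lambda$. As $\lambda\to+\infty$, the difference $\A^{\rm thr}-D$ tends to zero in the mean, and Eq.~\eqref{Brbound} becomes an equality.

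Next, at fixed $\lambda$, add $\mp\Lambda e^{ip(s)}$ to $\hat\A_\pm$, with $p$ a real polynomial. This leaves $\A^{\rm thr}$ unchanged. As $\Lambda\to\infty$,
\begin{equation}
\ACP-\ACP^{(0)}=\frac2\Lambda\,\Rea\big(e^{-ip}\A^{\rm thr}\big)+{\cal O}(\Lambda^{-2})\ ,
\end{equation}
so the left side of Eq.~\eqref{local} tends to $8[\Rea(e^{-ip}\A^{\rm thr})]^2$. It is dominated by the right side, $8|\A^{\rm thr}|^2$. Choosing $p$ to approximate $\arg\A^{\rm thr}$ in measure brings the ratio of the two sides of Eq.~\eqref{CPbound}, with $\R'=\R$, arbitrarily close to one.

Less extreme amplitudes also come close to saturating Eq.~\eqref{proj}. If $D$ has a constant phase, the modulus of its Fourier transform is even, and the left side is exactly half of the right side.

\section{Extraction of the hadronic amplitudes}

The ratio $r=\A_u/\A_c$ is equivalent to the complex ratio of the $B^-$ and $B^+$ amplitudes,
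\begin{equation}
\frac{\A_-}{\A_+}=m(r)\equiv\frac{1+re^{i\gamma}}{1+re^{-i\gamma}}\ .
\end{equation}
Using $e^{\pm2i\gamma}=2\cos\gamma\,e^{\pm i\gamma}-1$, one finds
\begin{equation}\label{law}
m(r)\,m(\xi)=m\!\left(\frac{r+\xi+2r\xi\cos\gamma}{1-r\xi}\right) .
\end{equation}
For real $\xi$, the factor $m(\xi)$ is a pure phase. An isobar fit with free coefficients cannot detect it, because $B^+$ and $B^-$ do not interfere. A solution with $r\simeq0$ is thus equivalent to one with $r\simeq\xi$ for any real $\xi$. In particular, the value $|r|\sim10^{-3}$ obtained for the $\rho$ in the preprint of Ref.~\cite{MOV} reflects the phase convention of the fit and carries no information on charm rescattering.

Poles that belong only to $\A_c$ do not remove this freedom if the background is arbitrary. Suppose there is no cut, and let
\begin{equation}
\varphi(s)=\lambda\prod_j(s-s_j)(s-s_j^*)\ ,\qquad\lambda\in\mathbb R\ .
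\end{equation}
The replacement $\A_\pm\to e^{\pm i\varphi}\A_\pm$ preserves $I_\pm$ and all residues, so each pole keeps its assignment to $\A_u$ and $\A_c$. Yet it changes $m(r)$ at a given real $s$ by an arbitrary phase. Using the $\chi_{c0}$ as a reference \cite{EGM,BBGM} therefore needs a smoothness assumption, though a mild one for so narrow a state.

A branch point does remove the freedom. Fix $t$ and the charge. By (i), near threshold
\begin{equation}
\A=\alpha(s)+\kappa\,\beta(s)\ ,
\end{equation}
with $\alpha$ and $\beta$ holomorphic and otherwise arbitrary. Above threshold $\kappa=-ik$, with $k=\sqrt{s-\sth}$. The distribution on the two sides is
\begin{align}
s<\sth:\quad I&=|\alpha|^2+\kappa^2|\beta|^2+2\kappa\,\Rea(\alpha^*\beta)=\sum_nu_n\kappa^n\ ,\\
s>\sth:\quad I&=|\alpha|^2+k^2|\beta|^2+2k\,\Ima(\alpha^*\beta)=\sum_nv_nk^n\ .
\end{align}
The coefficients $u_n$ and $v_n$ are observables. For real $s$, the functions $|\alpha|^2$, $|\beta|^2$ and $\alpha^*\beta$ are convergent power series in $y=s-\sth$. Separating even and odd powers gives
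\begin{align}
2y\,|\beta|^2&=\sum_n\big[v_{2n}-(-1)^nu_{2n}\big]\,y^n\ ,\\
2\,\alpha^*\beta&=\sum_n\big[(-1)^nu_{2n+1}+i\,v_{2n+1}\big]\,y^n\ .
\end{align}
Provided $\beta_\pm$ do not vanish identically, the data thus determine the complex functions
\begin{equation}
Z_\pm\equiv\frac{\A_\pm}{\beta_\pm}=\frac{(\alpha_\pm^*\beta_\pm)^*}{|\beta_\pm|^2}+\kappa\ .
\end{equation}
Write $\beta_\pm=\beta_ue^{\mp i\gamma}+\beta_c$ and $\xi=\beta_u/\beta_c$. Then $m(r)=m(\xi)\,Z_-/Z_+$, and Eq.~\eqref{law} gives
\begin{equation}\label{rsol}
r=\frac{r_0+\xi+2r_0\xi\cos\gamma}{1-r_0\xi}\ ,\qquad
r_0=\frac{Z_--Z_+}{Z_+e^{i\gamma}-Z_-e^{-i\gamma}}\ .
\end{equation}
This fixes $r$ near threshold once $\xi$ is given. Since $r$ is meromorphic in the connected cut disc, it is then fixed everywhere in it. The modulus of $\A_c$ follows from $|\A_c|^2=I_+/|1+re^{-i\gamma}|^2$.

\emph{If the threshold singularity belongs to $\A_c$, so that $\xi=0$, the two Dalitz distributions determine $|\A_u|$, $|\A_c|$ and their relative phase throughout $\R$, with no discrete ambiguity.} The condition $\xi=0$ is the premise of Ref.~\cite{MOV}, and Eq.~\eqref{rsol} gives the exact correction to it.

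On the line $s=\sth$ only the slopes of the cusp are needed. Where $I^0_\pm=I_\pm(\sth,t)$ is nonzero, define $w_\pm=1/Z_\pm(\sth,t)$. Then
\begin{equation}\label{slopes}
\frac{I_\pm}{I^0_\pm}=
\begin{cases}
1+2\kappa\,\Rea w_\pm+{\cal O}(\kappa^2)\ ,&s<\sth\ ,\\
1+2k\,\Ima w_\pm+{\cal O}(k^2)\ ,&s>\sth\ ,
\end{cases}
\qquad
r_0=\frac{w_+-w_-}{w_-e^{i\gamma}-w_+e^{-i\gamma}}\ .
\end{equation}
A channel with orbital angular momentum $L$ enters Eq.~\eqref{disc} with the power $2L+1$ of its momentum \cite{Wigner}. Just above $\sth$, the discontinuity $D=-2ik\beta$ is therefore given by the $D^0\bar D^0$ $S$ wave alone. Hence $\xi(\sth)$ does not depend on $t$. It is the ratio of the $u$ and $c$ amplitudes for $B\to\pi D^0\bar D^0$ at threshold. We expect it to be small, since the $u$ part yields charm only through penguin operators or pair creation. In $b\to s$ modes it also carries a CKM factor of about $0.02$.

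For the same reason Eq.~\eqref{Dbound} is saturated at threshold, where $\eta\to1$. This gives the sum rule
\begin{equation}\label{sumrule}
I^0_\pm(t)\,|w_\pm(t)|^2=\lim_{s\downarrow\sth}\frac{q^2\,\sigma(s)\,W_\pm(s)}{4\pi\,\Delta(s)\,(s-\sth)}\ .
\end{equation}
The left side must be independent of $t$, even across the $\rho$ band. The same $\sigma$ appears in $B\to K\pi^+\pi^-$, where $W$ is Cabibbo favoured. The cusp in that mode therefore measures $\sigma$ at threshold. Together with the $B\to\pi D^0\bar D^0$ rate, it predicts $I^0|w|^2$ in $B\to3\pi$ without any flavour symmetry.

Finally, since $\ACP=\tanh[\frac12\ln(I_-/I_+)]$, the slopes of the asymmetry in $\kappa$ and $k$ are the real and imaginary parts of $(1-\ACP^2)(w_--w_+)$. For $\xi=0$,
\begin{equation}
|w_--w_+|=\frac{2\,|\beta_c|\,|\A_u|\sin\gamma}{\sqrt{I^0_+I^0_-}}\ .
\end{equation}
Wherever $\A_u$ and $\beta_c$ are nonzero, $\ACP$ thus has a square-root singularity on at least one side of the threshold. This holds for every value of the strong phases.

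\section{Discussion and Conclusion}

The ansatz of Ref.~\cite{MOV} adds $a_Re^{i\phi_R}T_R(s)$ to $\A_c$ for a scalar state, where $T_R$ is the dressed propagator and $a_R$ is free. The discontinuity of this term is $2ia_Re^{i\phi_R}\Ima T_R$. If it is the only term with a charm cut, Eq.~\eqref{Dbound} restricts it to
\begin{equation}
|a_R|^2\le\inf_{\sth<s<s_b}\frac{\E\,\overline W}{4\Delta\,(\Ima T_R)^2}\ .
\end{equation}
The second example of Ref.~\cite{MOV}, a square-root threshold at $D\bar D^*$, cannot occur in the $\pi^+\pi^-$ channel. Parity requires $(-1)^L=(-1)^J$, and total spin one then forces $L=J\ge1$. The singularity is therefore at least cubic in the momentum.

To show the scale of Eq.~\eqref{CPbound}, we take $s_b=16\,{\rm GeV}^2$. Using $f\le1$, $q^2<4\,{\rm GeV}^2$ and $1\,\mu{\rm b}=2.57\times10^{-3}\,{\rm GeV}^{-2}$, we obtain
\begin{equation}
\big(\ACP-\ACP^{(0)}\big)_{\rm rms}\le\frac{0.37}{\eta_{\min}}
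\left(\frac{\sigma_{\max}}{1\,\mu{\rm b}}\right)^{1/2}
\left(\frac{\Br_C}{10\,\Br(\R')}\right)^{1/2} ,
\end{equation}
where $\Br_C$ is the integral of $\overline W$ over the window. Neither $\sigma$ nor $\eta$ has been measured, so the following values are only illustrative. Take $\Br_C=10\,\Br(\R')$ and $\eta\simeq1$. An rms shift of $0.5$ then requires $\sigma_{\max}\gtrsim1.8\,\mu$b. For comparison, consider a scalar at $3.86$\,GeV with a width of 200\,MeV and with the $\pi^+\pi^-$ width of the $\chi_{c0}(1P)$, about 60\,keV \cite{PDG}. Its peak cross section is $(4\pi/q^2)\,\Gamma_{\pi^+\pi^-}/\Gamma\simeq0.4\,\mu$b, which allows a shift of at most about $0.23$.

These results have definite limits. The bounds concern the charm cut between $\sth$ and $s_b$. They do not restrict the poles or the smooth background, which can carry large asymmetries of their own. Away from the threshold line, Eq.~\eqref{rsol} establishes uniqueness but not stability against experimental errors. In practice one would fit a truncation of Eq.~\eqref{param}. Such a fit has to include the mass resolution and the $D^+D^-$ threshold, which lies only about 10\,MeV above $D^0\bar D^0$. We have performed neither a fit nor a sensitivity study.

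In summary, the open-charm threshold can be included in an amplitude analysis without assuming a line shape, and its strength is tied to the rate of $B$ decays into charm pairs. Its cusp also supplies the phase reference needed to separate $\A_u$ from $\A_c$. The most useful next steps are a search for the cusp in $B^+\to K^+\pi^+\pi^-$ and a measurement of the $B^+\to\pi^+D\bar D$ spectrum near threshold. Through Eq.~\eqref{sumrule}, these would fix the strength of the cusp in $B\to3\pi$.

\begin{thebibliography}{99}
\bibitem{LHCb3pi} LHCb Collaboration, Phys. Rev. D 101 (2020) 012006, arXiv:1909.05212.
\bibitem{LHCb22} LHCb Collaboration, Phys. Rev. D 108 (2023) 012008, arXiv:2206.07622.
\bibitem{Krankl} S. Kr\"ankl, T. Mannel and J. Virto, Nucl. Phys. B 899 (2015) 247.
\bibitem{Klein} R. Klein, T. Mannel, J. Virto and K. K. Vos, JHEP 10 (2017) 117.
\bibitem{Heuser} L. A. Heuser et al., arXiv:2508.10989 and arXiv:2607.25764.
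\bibitem{BFM} I. Bediaga, T. Frederico and P. C. Magalh\~aes, Phys. Lett. B 780 (2018) 357; Phys. Lett. B 806 (2020) 135490, arXiv:2003.10019.
\bibitem{MOV} T. Mannel, K. Olschewsky and K. K. Vos, JHEP 06 (2020) 073, arXiv:2003.12053.
\bibitem{LHCb26} LHCb Collaboration, arXiv:2608.12612.
\bibitem{ELOP} R. J. Eden, P. V. Landshoff, D. I. Olive and J. C. Polkinghorne, \emph{The Analytic S-Matrix}, Cambridge University Press (1966).
\bibitem{Stapp} J. Coster and H. P. Stapp, J. Math. Phys. 11 (1970) 2743.
\bibitem{Luk} L. \L ukaszuk, Phys. Lett. B 47 (1973) 51; S. Eidelman and L. \L ukaszuk, Phys. Lett. B 582 (2004) 27.
\bibitem{BGL} C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. 74 (1995) 4603.
\bibitem{GvDV} N. Gubernari, D. van Dyk and J. Virto, JHEP 02 (2021) 088; N. Gubernari, arXiv:2605.26213.
\bibitem{Wigner} E. P. Wigner, Phys. Rev. 73 (1948) 1002.
\bibitem{Baz} A. I. Baz', Sov. Phys. JETP 6 (1958) 709.
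\bibitem{Cabibbo} N. Cabibbo, Phys. Rev. Lett. 93 (2004) 121801.
\bibitem{EGM} G. Eilam, M. Gronau and R. R. Mendel, Phys. Rev. Lett. 74 (1995) 4984.
\bibitem{BBGM} I. Bediaga, R. E. Blanco, C. G\"obel and R. M\'endez-Galain, Phys. Rev. Lett. 81 (1998) 4067.
\bibitem{Pich} A. Pich, E. Solomonidi and L. Vale Silva, arXiv:2608.21212.
\bibitem{Guo} F.-K. Guo, X.-H. Liu and S. Sakai, Prog. Part. Nucl. Phys. 112 (2020) 103757.
\bibitem{Mutke} S. Mutke, M. Hoferichter and B. Kubis, arXiv:2406.14608; M. Hoferichter, B. Kubis and S. Mutke, arXiv:2604.01284.
\bibitem{DT} R. H. Dalitz and S. F. Tuan, Annals Phys. 10 (1960) 307.
\bibitem{PDG} Particle Data Group, Phys. Rev. D 110 (2024) 030001.
\end{thebibliography}

\end{document}
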